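\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\bP{\mathbf{P}}
\def\bE{\mathbf{E}}
\def\F{\mathcal{F}}
\def\T{\mathcal{T}}
\def\A{\mathcal{A}}
\def\EE{\mathcal{E}}
\def\ZZ{\mathcal{Z}}
\def\f{\mathbf{f}}
\def\m{\mathbf{m}}
\def\bb{\mathbf{b}}
\def\ii{\mathrm{i}}
\def\ind{\mathbf{1}}
\def\Surv{\mathrm{Surv}}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\begin{document}
\title{Almost sure growth and large deviations\\ for parasite infection in dividing cells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Parasites multiply inside cells and are shared among the daughters at each division. Their number along a random cell line is a branching process in random environment, whose rare events give the \emph{mean} number of cells with a given load. We determine the \emph{almost sure} behavior of these counts.

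On survival, the number of infected cells is of exact order $\rho^n n^{-\kappa}$, with $\kappa\in\{0,\frac12,1,\frac32\}$, and we describe the proportions of cells with a given load. This settles the domain that Bansaye left open in 2008 for Kimmel's model. In the interior of that domain the proportions oscillate forever, and the conjectured deterministic growth holds up to a bounded factor but can fail as an equivalent.

We then compute the almost sure growth rate of the number of cells with more, or fewer, than $e^{cn}$ parasites, and the exact order of this number where the rate is strictly concave. For small loads the rate can be strictly smaller than that of the mean, and it can be random.
\end{abstract}

\section{Introduction}

Let $\nu$ be a random element of $\N=\{0,1,\dots\}$ and $\pi$ a random probability measure on $\N^{\nu}$. Consider a population of cells in which every cell $u$ draws an independent copy of $(\nu,\pi)$ and divides into $\nu$ daughters. Each parasite of $u$ then draws, independently, a vector $(\xi^{(1)},\dots,\xi^{(\nu)})$ with law $\pi$, and leaves $\xi^{(i)}$ offspring in the $i$th daughter. We call \emph{load} of $u$ its number $Z(u)$ of parasites, and we write $|u|$ for its generation. Under $\P_z$ the process starts from one cell with load $z\ge1$. All our results hold for every $z$, which we often omit.

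Given $(\nu,\pi)$, let $p_i$ be the law of $\xi^{(i)}$, and $f_i$, $m_i$, $b_i$ its generating function, mean and second moment. Daughters with $m_i=0$ are never infected and we delete them, so that $m_i>0$.

The case where $\nu=2$ and $\pi$ is deterministic is \emph{Kimmel's model} \cite{Kim}, in the discrete form given by Bansaye \cite{B08}. Alsmeyer and Gr\"ottrup \cite{AG} allow a random $\nu$. The same process describes projections of random Cantor sets: the cells are the intervals of a subdivision of $[0,1]$, and the parasites are the retained squares above them \cite{DG}. One wants to know the size of
$$N_n:=\#\{|u|=n: Z(u)\ge1\},\qquad F_k(n):=\#\{|u|=n:Z(u)=k\}/N_n\quad(k\geq1),$$
and, on the exponential scale,
$$N_n^{\ge c}:=\#\{|u|=n:Z(u)\ge e^{cn}\},\qquad N_n^{\le c}:=\#\{|u|=n:1\le Z(u)\le e^{cn}\}.$$

The load along a random cell line is a branching process in random environment (BPRE), so the expectations of these counts are governed by rare events for a BPRE. Survival probabilities are studied in \cite{Koz,GL,GKV,AGKV,ABKV}. Bansaye and Berestycki \cite{BB} computed large deviation rates when no individual dies childless, and deduced the growth rates of $\E N_n^{\le c}$ and $\E N_n^{\ge c}$. Their rates were extended in \cite{BK,BBo11,BBo13,BBo14} and sharpened in \cite{BD,Shk}.

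Much less is known about the counts themselves. The exponential growth rate of $N_n$ is given in \cite{DG,AG,B19}, and \cite{B19} also relates $N_n^{\le c}$ to the lower deviations of the BPRE. The exact order of $N_n$ is known when the BPRE is supercritical \cite{B08,AG} and, in probability, when it is strongly subcritical \cite{B08}. A result related to the case where all the $m_i$ equal $1$ appears in \cite{CSS}. For the remaining parameters of Kimmel's model, which form his domain $D_4$, Bansaye \cite{B08} conjectured that $N_n$ still has a deterministic asymptotic behavior, depending on three subdomains. He also asked how the proportions $F_k(n)$ behave there, and whether his convergences in the other domains hold almost surely.

In this paper we answer these three questions, and we give the almost sure counterpart of the estimates of \cite{BB}. The mean turns out to be a reliable guide for $N_n$, up to a bounded factor which may oscillate. It is not one for $N_n^{\le c}$. The optimal trajectory of \cite{BB} may begin with a long stay at a bounded load, and it counts only if some cell line of the tree actually performs this stay.

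\section{Main results}

Define, for real or complex $s$,
$$\phi(s):=\E\sum_{i\le\nu}m_i^s,\qquad c(s):=\phi'(s)/\phi(s),\qquad \bar L:=c(0),\qquad \rho:=\min_{0\le s\le1}\phi(s).$$
Let $T:=\sum_i\xi^{(i)}$ be the total offspring of a parasite and $\Surv:=\{N_n\geq1\text{ for all }n\}$. We exclude the trivial case where all the $\xi^{(i)}$ equal $1$ a.s., and we assume throughout that
\begin{equation}\tag{$\mathcal H$}
\rho>1,\qquad \E(\nu^2+T^2)<\infty,\qquad \phi(s)<\infty\ \text{ for some }s<0 .
\end{equation}
We will see that $\E_zN_n\le z\rho^n$, so $\rho>1$ is necessary for exponential growth. The minimum $\rho$ is reached at a point $\theta$, and there are six regimes:
\begin{center}
\begin{tabular}{llcc}
regime & condition & $\theta$ & $\kappa$\\ \hline
supercritical & $\phi'(0)>0$ & $0$ & $0$\\
critical & $\phi'(0)=0<\phi'(1)$ & $0$ & $1/2$\\
weakly subcritical & $\phi'(0)<0<\phi'(1)$ & in $(0,1)$ & $3/2$\\
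intermediately subcritical & $\phi'(0)<0=\phi'(1)$ & $1$ & $1/2$\\
strongly subcritical & $\phi'(1)<0$ & $1$ & $0$\\
neutral & all $m_i=1$ a.s. & $1$ & $1$
\end{tabular}
\end{center}
Put $\gamma_n:=\rho^n(n+1)^{-\kappa}$. When the $m_i$ are not a.s.\ equal to one constant, we say that the model is \emph{lattice} if all the $\log m_i$ belong a.s.\ to a fixed set $a+d\Z$, and we then take $d$ maximal.

\subsection{The number of infected cells and their loads}

\begin{Thm}\label{T:number}
\begin{itemize}
\item[(a)] Unless the model is both weakly subcritical and lattice, $N_n/\gamma_n$ converges a.s.\ and in $L^1$ to a limit which is a.s.\ positive on $\Surv$.
\item[(b)] In the weakly subcritical lattice case, there is a random continuous $d$-periodic function $W$, a.s.\ everywhere positive on $\Surv$, such that
$$N_n/\gamma_n-W(na)\longrightarrow0\qquad\text{a.s.\ and in }L^1.$$
\end{itemize}
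In all cases, $N_n/\E N_n$ is a.s.\ bounded away from $0$ and $\infty$ on $\Surv$.
\end{Thm}

Write $F(n)$ for the probability $(F_k(n))_{k\ge1}$.

\begin{Thm}\label{T:prop}
Almost surely on $\Surv$, the following holds.
\begin{itemize}
\item[(a)] In the supercritical, critical and neutral regimes, $F_k(n)\to0$ for every $k$.
\item[(b)] In the subcritical regimes, apart from the weakly subcritical lattice case, $F(n)$ converges to a deterministic probability, the Yaglom limit of the BPRE.
\item[(c)] In the weakly subcritical lattice case, there are random probabilities $\Pi(y)$, $y\in\R/d\Z$, such that $F(n_j)\to\Pi(y)$ whenever $n_j\to\infty$ and $n_ja\to y$ modulo $d$.
\end{itemize}
\end{Thm}

A weakly subcritical Kimmel model is always lattice, since $\log m_i$ takes only two values. The next result shows that the oscillations then really occur.

\begin{Thm}\label{T:osc}
Consider Kimmel's model in the weakly subcritical regime.
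\begin{itemize}
\item[(a)] Almost surely on $\Surv$, $\Pi(a)\ne\Pi(0)$. Hence $F(n)$ converges neither almost surely nor in probability.
\item[(b)] For all means $(m_1,m_2)$ in this regime with $\log m_1/\log m_2\notin\mathbb Q$, there is a law $\pi$ with these means such that, for no deterministic sequence $(\gamma'_n)$, $N_n/\gamma'_n$ converges in probability to a limit which is positive and finite on $\Surv$.
\end{itemize}
\end{Thm}

Here is the reason. In the weakly subcritical regime, the ancestors of a typical infected cell carry loads of order $e^{\sqrt n}$ during most of their history. At such loads reproduction is almost deterministic, and each division adds $a$ to the logarithm of the load modulo $d$. The phase acquired in the first generations is thus carried intact to the last ones. The factor $n^{-3/2}$ is the one found for branching Brownian motion with absorption, whose strong law is proved in \cite{LS}.

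\subsection{Almost sure large deviations}

In this part we also assume that
\begin{equation}\tag{$\mathcal M$}
\nu,\ T\ \text{ and }\ \max_i 1/m_i\ \text{ have finite moments of all orders.}
\end{equation}
For $r\ge0$ and $c>0$, define
$$\Sigma_r(c):=\inf_{s\in\R}\big\{\log(\phi(s)\vee r)-sc\big\}.$$
In particular $\Sigma_0(c(s))=\log\phi(s)-sc(s)$. Let $\A$ be the random set of loads $j\ge1$ which appear in infinitely many generations, and put
$$r(j):=\sup_{n\ge1}\big(\E_j\#\{|u|=n:Z(u)=j\}\big)^{1/n},\qquad R:=\sup_{j\in\A}r(j)\quad(\sup\emptyset=0).$$

\begin{Thm}\label{T:LD}
Assume $(\mathcal M)$. Almost surely on $\Surv$, the following holds.
\begin{itemize}
\item[(a)] Let $c>\max(0,\bar L)$. If $\Sigma_\rho>0$ in a neighborhood of $c$, then $\frac1n\log N_n^{\ge c}\to\Sigma_\rho(c)$. If $\Sigma_\rho(c)<0$, then $N_n^{\ge c}=0$ for $n$ large.
\item[(b)] Let $0<c<\bar L$. If $\Sigma_R>0$ in a neighborhood of $c$ and $R\neq1$, then $\frac1n\log N_n^{\le c}\to\Sigma_R(c)$. If $\Sigma_R(c)<0$, then $N_n^{\le c}=0$ for $n$ large.
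\end{itemize}
\end{Thm}

We do not treat the borderline cases where $R=1$ or where $c$ is an endpoint of the interval on which the rate is positive.

By convex duality, if $r>0$ and $\Sigma_r$ is finite near $c$, then
\begin{equation}\label{E:dual}
\Sigma_r(c)=\sup_{0\le t<1}\big\{t\log r+(1-t)\Sigma_0(c/(1-t))\big\}.
\end{equation}
Thus cells with a bounded load multiply at rate $r$ until time $tn$, and then their descendants follow an atypical sequence of means. When the first phase is absent we obtain the exact order.

\begin{Thm}\label{T:sharp}
Assume $(\mathcal M)$. Let $s\ne0$ be such that $c:=c(s)>0$, $\sigma_s^2:=c'(s)>0$ and $\Sigma_0(c)>0$. If $s>0$, put $N_n^c:=N_n^{\ge c}$ and $r:=\rho$. If $s<0$, put $N_n^c:=N_n^{\le c}$ and $r:=R$. Then a.s.\ on $\Surv\cap\{\phi(s)>r\}$,
$$M_\infty(s):=\lim_{n\to\infty}\phi(s)^{-n}\sum_{|u|=n,\,Z(u)\ge1}Z(u)^s$$
exists in $(0,\infty)$, and $\sqrt n\,e^{-n\Sigma_0(c)}N_n^c$ has a positive lower limit and a finite upper limit. In the non-lattice case it converges to $M_\infty(s)/(|s|\sigma_s\sqrt{2\pi})$.
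\end{Thm}

The models for these two theorems are the results of Biggins \cite{Bi77,Bi92} on branching random walks, in which only $\Sigma_0$ appears.

\medskip

Section \ref{S:example} illustrates the results on Kimmel's model. Section \ref{S:key} contains two key lemmas: one controls the fluctuations of a generation uniformly over test functions, and the other deals with random walks that stay positive. In Section \ref{S:mean} we compute the means, including their oscillations. Theorems \ref{T:number}, \ref{T:prop} and \ref{T:osc} are proved in Section \ref{S:as}, and Theorems \ref{T:LD} and \ref{T:sharp} in Section \ref{S:LD}.

\section{An example: the case of two daughters}\label{S:example}

In Kimmel's model $\phi(s)=m_1^s+m_2^s$, and $(\mathcal H)$ reduces to $m_1+m_2>1$ and $\E T^2<\infty$. The domain $D_4$ of \cite{B08} is given by $m_1m_2\le1$ and $m_1\log m_1+m_2\log m_2\ge0$. By Theorem \ref{T:number}, $N_n$ has order $\rho^nn^{-3/2}$ in its interior. It has order $2^nn^{-1/2}$ and $(m_1+m_2)^nn^{-1/2}$ on the two boundary curves, and $2^n/n$ at the point $(1,1)$ where they meet.

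Suppose now, as in \cite{BB}, that $p_1(0)=p_2(0)=0$, and assume $(\mathcal M)$. Loads do not decrease along a cell line, so $r(j)=p_1(1)^j+p_2(1)^j$. The smallest load of generation $n$ increases to a limit $j_\infty$, and $R=r(j_\infty)$, with $R=0$ if $j_\infty=\infty$. Once the smallest load is $j$, the cells with load $j$ form a Galton--Watson process with mean $r(j)$. So $j_\infty=j$ has probability zero if $r(j)<1$. On the other hand, by (\ref{E:dual}), the growth rate of $\E_1N_n^{\le c}$ found in \cite{BB} is $\Sigma_{r(1)}(c)$.

The numerical example of \cite{BB} has $m_1=e$, $m_2=e^2$, $r(1)=0.8$ and $c=1.1$. There the mean grows at rate $\Sigma_{0.8}(c)\approx0.486$. But $R=0$ a.s., and $N_n^{\le c}$ is a.s.\ of order $n^{-1/2}e^{n\Sigma_0(c)}$, with $\Sigma_0(c)\approx0.325$.

To see a random rate, start from one parasite and take $\xi^{(1)},\xi^{(2)}$ independent with values in $\{1,2\}$, with $p_1(1)=0.9$ and $p_2(1)=0.7$. Then $r(1)=1.6$, $r(2)=1.3$, $r(3)=1.072$ and $r(4)<1$. For each $j\le4$, all the loads of generation $j-1$ equal $j$ with positive probability. Hence $R$ takes each of the values $1.6$, $1.3$, $1.072$ and $0$ with positive probability. For small $c$, the count $N_n^{\le c}$ either vanishes eventually or grows at one of three different exponential rates.

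\section{Key lemmas}\label{S:key}

All test functions $g$ on $\N$ vanish at $0$. We put $e_s(z):=z^s\ind_{z\ge1}$ and
$$\ZZ_n(g):=\sum_{|u|=n}g(Z(u)),\qquad M_n(s):=\ZZ_n(e_s),\qquad Qg(z):=\E_z\ZZ_1(g).$$
The letter $C$ denotes finite constants which may change from line to line. Let $\F_k$ be generated by the cells of generations $0,\dots,k$ and their loads. We use L\'evy's zero-one law in the following form:
\begin{equation}\label{E:levy}
\text{an event $E\in\F_\infty$ occurs a.s.\ on }\{\limsup\nolimits_k\P(E\mid\F_k)>0\}.
\end{equation}

If $\phi(s)<\infty$, let $\bP^s_z$ be the law of a BPRE $(Z_n)$ started from $z$, whose i.i.d.\ environment $\EE=(\f_n)_{n\ge1}$ is distributed according to $\bE^sH(\f_1)=\phi(s)^{-1}\E\sum_im_i^sH(f_i)$. The random cell line corresponds to $s=0$. Let $\m_n$ and $\bb_n$ be the mean and second moment of $\f_n$, and $S_n:=\sum_{k\le n}\log\m_k$. This walk has drift $c(s)$. By induction on $n$,
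\begin{equation}\label{E:mto}
\E_z\ZZ_n(g)=Q^ng(z)=\phi(s)^n\,\bE^s_z\big(e^{-sS_n}g(Z_n)\big).
\end{equation}

\subsection{Moments}

\begin{Lem}\label{L:mom}
\begin{itemize}
\item[(i)] For $s\in[0,2]$, and for all $s\geq0$ under $(\mathcal M)$, we have $\limsup_n(\E M_n(s))^{1/n}\le\phi(s)\vee\rho$.
\item[(ii)] Under $(\mathcal M)$, for all $s\in\R$ and $K\ge0$ there is $C$ such that, for all $z\ge1$,
$$\E_z\Big[\Big(\sum_{i\le\nu}\big|e_s(Z(i))\ind_{Z(i)>K}-(zm_i)^s\big|\Big)^2\Big]\le Cz^{2s-1}.$$
In particular $|Qe_s(z)-\phi(s)z^s|\le Cz^{s-1/2}$ and $\E_zM_1(s)^2\le Cz^{2s}$.
\end{itemize}
\end{Lem}

\begin{proof}
(i) For $s\le1$, Jensen's inequality gives $Qe_s\le\phi(s)e_s$. In particular $\E_zN_n\le\E_zM_n(\theta)\le z^\theta\rho^n$. For $s>1$, the quantity $\sum_i\E_z((Z(i)/z)^s\mid\pi)$ is at most $\E(T^s\mid\pi)$, and it tends to $\sum_im_i^s$ as $z\to\infty$ by the law of large numbers in $L^s$. So for each $\epsilon>0$ we have $Qe_s\le(\phi(s)+\epsilon)e_s+Ce_0$, and we iterate.

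(ii) Let $\delta:=\max_i|Z(i)/(zm_i)-1|$. The Marcinkiewicz--Zygmund inequality given $\pi$, followed by H\"older's inequality, gives $\E_z\delta^j\le C_jz^{-j/2}$ for every $j\geq2$. On the event $\{\delta\le1/2,\ z\min_im_i>2K\}$, the sum is at most $Cz^s\delta\sum_im_i^s$. The complement has probability $O(z^{-j})$ for every $j$. The sum is always at most $\nu(1+M_1(1))^{|s|}+z^s\sum_im_i^s$, whose $L^4$ norm is bounded by a power of $z$. The Cauchy--Schwarz inequality concludes.
\end{proof}

\subsection{The fluctuations of one generation}

As in \cite{AH,Bi92}, we decompose our counts into martingale increments
$$D_k(g):=\ZZ_k(g)-\ZZ_{k-1}(Qg).$$
Our test functions will depend on the final time $n$, so we need a bound which is uniform in $g$. For $\alpha\ne0$, let $\|g\|_\alpha$ be the least constant $C$ such that $|g(x)|\le Cx^\alpha$ and $|g(x+1)-g(x)|\le Cx^{\alpha-1}$ for all integers $x\ge1$.

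\begin{Lem}\label{L:fluct}
Let $p\in(1,2]$ and $0<\beta\le2/p$. Under $(\mathcal M)$, $\beta$ may be any real number.
\begin{itemize}
\item[(i)] If $|g|\le e_\beta$, then $\E(|D_k(g)|^p\mid\F_{k-1})\le CM_{k-1}(p\beta)$.
\item[(ii)] Let $\alpha<\beta$ with $\alpha\beta>0$. There are random variables $\Delta_k(\alpha)$, not depending on $p$ or $\beta$, such that
$$|D_k(g)|\le\|g\|_\alpha\,\Delta_k(\alpha)\quad\text{for all }g,\qquad\E(\Delta_k(\alpha)\mid\F_{k-1})\le CM_{k-1}(p\beta)^{1/p}.$$
\end{itemize}
\end{Lem}

\begin{proof}
(i) We have $\E_z(M_1(1)/z)^2\le\E T^2$. Moreover $z^{-\beta}M_1(\beta)$ is at most $(M_1(1)/z)^\beta$ if $\beta\ge1$, and at most $\nu+M_1(1)/z$ if $0<\beta<1$. So $\E_zM_1(\beta)^p\le Cz^{p\beta}$. Under $(\mathcal M)$ this holds for all $\beta$ by Lemma \ref{L:mom}. Given $\F_{k-1}$, $D_k(g)$ is a sum of independent centered variables $X_u$, one for each infected cell of generation $k-1$, with $\E|X_u|^p\le CZ(u)^{p\beta}$. We conclude by the inequality $\E|\sum X_u|^p\le C\sum\E|X_u|^p$ of \cite{BE}.

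(ii) Let $B_x:=[x,\infty)$ if $\alpha>0$, and $B_x:=[1,x]$ if $\alpha<0$. Summing its increments, from $0$ or from infinity respectively, we write $g=\sum_{x\ge1}w_x\ind_{B_x}$ with $|w_x|\le C\|g\|_\alpha x^{\alpha-1}$. So we may take
$$\Delta_k(\alpha):=C\sum_{x\ge1}x^{\alpha-1}|D_k(\ind_{B_x})|.$$
Since $\ind_{B_x}\le x^{-\beta}e_\beta$ and $\sum_xx^{\alpha-1-\beta}<\infty$, the bound follows from (i).
\end{proof}

\subsection{Random walks which stay positive}

In this subsection $(S_n)$ is any centered random walk with $S_0=0$ and variance $\sigma^2\in(0,\infty)$. Put $I_n:=\min_{0\le k\le n}S_k$ and $\tau_x:=\inf\{n:x+S_n<0\}$. The following classical facts hold for all $x,y\ge0$, whether or not the walk is lattice:
\begin{gather}
\sup_{w\in\R}\bP(S_n\in[w,w+1])\le C(n+1)^{-1/2},\label{E:conc}\\
\bP(\tau_x>n)\le C(1+x)(n+1)^{-1/2},\qquad \sqrt n\,\bP(\tau_x>n)\to V(x),\label{E:koz}\\
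\bP(\tau_x>n,\ x+S_n\in[y,y+1])\le C(1+x)(1+y)(n+1)^{-3/2}.\label{E:loc}
\end{gather}
The function $V$ is positive and nondecreasing, $V(x)\sim\ell x$ at infinity for some $\ell>0$, and $V(x+S_n)\ind_{\tau_x>n}$ is a martingale. Finally, given $\tau_x>n$, $S_n/\sqrt n$ converges to the law with density $\sigma^{-2}we^{-w^2/2\sigma^2}$ on $(0,\infty)$, whose characteristic function we call $\Phi$. See \cite{Pet} for (\ref{E:conc}), \cite{Koz,AS} for (\ref{E:koz}) and (\ref{E:loc}), and \cite{Bol,AGKV} for the limit law.

The next lemma follows the method of \cite{AGKV}. What we need in addition is to allow complex powers and to follow the dependence on the starting point. Suppose that the step $S_n-S_{n-1}$ and a variable $\eta_n\ge0$ are fixed functions of the $n$th term of an i.i.d.\ sequence $\EE=(\f_n)$, with $\bE(\eta_1(1+|S_1|))<\infty$.

\begin{Lem}\label{L:walk}
Fix $\theta\in(0,1]$ and $\alpha>0$. Let $x\ge0$ and let $(Y_n)$ be a nonnegative process with $Y_0=1$, such that $(Y_j,\f_j)_{j\le n}$ is independent of $(\f_j)_{j>n}$ and, for all $k\le n$,
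\begin{align}
\bE(Y_n^\theta\mid\EE)&\le\min(1,e^{\alpha(x+I_n)}),\label{E:A}\\
\bE(|Y_n-Y_k|^\theta\mid\EE)&\le\sum_{j=k}^{n-1}e^{-\theta(x+S_j)/2}\,\eta_{j+1}.\label{E:B}
\end{align}
Then $\bE Y_n^\theta\le C(1+x)(n+1)^{-1/2}$. For each $t\in\R$ there is $v_t\in\mathbb C$ such that
\begin{equation}\label{E:walk}
\sqrt n\;\bE\big(Y_n^{\theta+\ii t_n}e^{\ii wS_n/\sqrt n}\big)\longrightarrow v_t\,\Phi(w)\qquad\text{whenever }t_n\to t,\ w\in\R.
\end{equation}
Moreover $v_t=\ell x+o(x)$ as $x\to\infty$. The constant $C$ and the term $o(x)$ are uniform over all such processes $Y$.
\end{Lem}

\begin{proof}
Fix $y\ge0$ and $k\ge0$, and write $\tau:=\tau_{x+y}$.

\emph{Step 1.} By (\ref{E:A}),
$$\bE(Y_n^\theta;\tau\le n)\le\sum_{j\ge0}e^{-\alpha(y+j)}\,\bP(\tau_{x+y+j}\le n<\tau_{x+y+j+1}).$$
With $y=0$ and (\ref{E:koz}), this gives the first claim. It also gives
$$\limsup_n\sqrt n\,\bE(Y_n^\theta;\tau\le n)\le\delta_1(y):=\sum_{j\ge0}e^{-\alpha(y+j)}\big(V(x+y+j+1)-V(x+y+j)\big).$$
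We have $\delta_1(y)\to0$ as $y\to\infty$, and $\delta_1(0)=o(x)$ by dominated convergence.

\emph{Step 2.} Use (\ref{E:B}), then (\ref{E:koz}) after time $j+1$, then (\ref{E:loc}) up to time $j$:
\begin{align*}
\bE(|Y_n-Y_k|^\theta;\tau>n)&\le C\sum_{j=k}^{n-1}(n-j)^{-1/2}\,\bE\big(e^{-\theta(x+S_j)/2}(1+x+y+S_j);\tau>j\big)\\
&\le Ce^{y}\sum_{j=k}^{n-1}(n-j)^{-1/2}\min\big(1,(1+x+y)(j+1)^{-3/2}\big).
\end{align*}
The terms with $j>n/2$ contribute $O(1/n)$. Hence
$$\limsup_n\sqrt n\,\bE(|Y_n-Y_k|^\theta;\tau>n)\le\delta_2(y,k):=Ce^{y}\sum_{j\ge k}\min\big(1,(1+x+y)(j+1)^{-3/2}\big).$$
We have $\delta_2(y,k)\to0$ as $k\to\infty$, and $\delta_2(0,0)=O(x^{2/3})$ as $x\to\infty$.

\emph{Step 3.} By the Markov property at time $k$ and dominated convergence,
$$\sqrt n\,\bE\big(Y_k^{\theta+\ii t_n}e^{\ii wS_n/\sqrt n};\tau>n\big)\to v_t(y,k)\Phi(w),\qquad v_t(y,k):=\bE\big(Y_k^{\theta+\ii t}V(x+y+S_k);\tau>k\big).$$
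Now $|Y_n^\zeta-Y_k^\zeta|\le|\zeta|\theta^{-1}|Y_n-Y_k|^\theta$ when $\mathrm{Re}\,\zeta=\theta$. So the left side of (\ref{E:walk}) is asymptotically within $\delta_1(y)+C_t\delta_2(y,k)$ of $v_t(y,k)\Phi(w)$. This error is arbitrarily small when $y$, and then $k$, are large. For $w=0$ and $t_n=t$ the sequence is therefore Cauchy, and its limit $v_t$ is within the same error of $v_t(y,k)$. This proves (\ref{E:walk}). Since $v_t(0,0)=V(x)$, the choice $y=k=0$ gives the last claim.
\end{proof}

\section{The mean number of cells with a given load}\label{S:mean}

For $q\in(0,1]$, let $g_q(z):=1-(1-q)^z$, so that $N_n=\ZZ_n(g_1)$. Put $\omega_t:=\phi(\theta+\ii t)/\rho$. Let $\T:=(2\pi/d)\Z$ in the weakly subcritical lattice case, where $\omega_t=e^{\ii ta}$ for $t\in\T$. Let $\T:=\{0\}$ in all other cases.

\begin{Prop}\label{P:mean}
There are nonzero numbers $\Gamma_t$ with $\Gamma_0>0$ and $\sum_{t\in\T}|\Gamma_t|<\infty$, and functions $h_t(z)$, $h^*_t(q)$, with the following properties.
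\begin{itemize}
\item[(i)] For each $\alpha>\theta$, $Q^ng_q(z)\le Cz^\alpha\gamma_n$ and $h_0(z)\le Cz^\alpha$, uniformly in $n,z,q$.
\item[(ii)] For all $z$ and $q$, $\ \gamma_n^{-1}Q^ng_q(z)-\sum_{t\in\T}\Gamma_th_t(z)h_t^*(q)\,\omega_t^n\to0$.
\item[(iii)] The functions $h_0$ and $h_0^*$ are positive and nondecreasing, $|h_t|\le h_0$, $|h^*_t|\le h^*_0$ and $Qh_t=\rho\omega_th_t$. For all $y\in\R$,
$$\sum_{t\in\T}\Gamma_th_t(z)h_t^*(q)e^{\ii ty}\ge C^{-1}h_0(z)h_0^*(q).$$
\item[(iv)] In the three subcritical regimes $h_0^*(0+)=0$. In the three others $h_0^*$ is constant.
\item[(v)] In the weakly subcritical regime, $h_t(z)\sim\ell z^{\theta+\ii t}\log z$ as $z\to\infty$, and $h_t^*(q)\sim\ell^*q^{\theta+\ii t}\log(1/q)$ as $q\to0$, where $\ell,\ell^*>0$ do not depend on $t$.
\end{itemize}
\end{Prop}

When $\T=\{0\}$, part (ii) is essentially known \cite{Koz,GKV,AGKV,ABKV}. The weakly subcritical results of these papers require a non-lattice assumption, and the lattice case is the one we need most. We give the short proofs for the other regimes too, in order to cover every $z$ under $(\mathcal H)$.

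In this section $\bP=\bP^\theta$. Following \cite{SW}, define the dual chain by $q_0:=q$ and $q_n:=1-\f_n(1-q_{n-1})$. Reversing the order of the environments in (\ref{E:mto}) gives
\begin{equation}\label{E:rev}
Q^ng_q(z)=\rho^n\,\bE\big(e^{-\theta S_n}g_{q_n}(z)\big).
\end{equation}
Put $U_n:=e^{-S_n}Z_n$ and $U_n^*:=e^{-S_n}q_n$. Given $\EE$, $(U_n)$ is a martingale, and
\begin{equation}\label{E:fw}
\bP_z(Z_n>0\mid\EE)\le\min(1,ze^{I_n}),\qquad\bE_z\big((U_n-U_k)^2\mid\EE\big)\le z\sum_{j=k}^{n-1}e^{-S_j}\frac{\bb_{j+1}}{\m_{j+1}^2}.
\end{equation}
By Taylor's formula,
\begin{equation}\label{E:bw}
0\le\m_{j+1}q_j-q_{j+1}\le\bb_{j+1}q_j^2,\qquad\text{so that}\qquad 0\le U_j^*-U_{j+1}^*\le q^2e^{S_j}\frac{\bb_{j+1}}{\m_{j+1}}.
\end{equation}
In particular $U_n^*\le\min(q,\min_{j\le n}e^{-S_j})$. In the weakly and intermediately subcritical regimes $S$ is centered, and we apply Lemma \ref{L:walk} in two ways.
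\begin{itemize}
\item[-] To $Y_n=U^*_n/q\in[0,1]$ and the walk $-S$, with $x=\log(1/q)$, $\alpha=\theta$ and $\eta_n=(\bb_n/\m_n)^{\theta/2}$. For (\ref{E:B}), use $|Y_n-Y_k|^\theta\le|Y_n-Y_k|^{\theta/2}$.
\item[-] If $\theta<1$, to $Y_n=U_n/z$ and the walk $S$, with $x=\log z$, $\alpha=1-\theta$ and $\eta_n=(\bb_n/\m_n^2)^{\theta/2}$. Here (\ref{E:A}) and (\ref{E:B}) follow from (\ref{E:fw}) by H\"older's inequality.
\end{itemize}
In both cases $\bE(\eta_1(1+|S_1|))<\infty$, by $(\mathcal H)$ and the Cauchy--Schwarz inequality.

\subsection{The weakly subcritical regime}

For $t\in\T$, define
$$h_t(z):=\lim_n\sqrt n\,\bE_zU_n^{\theta+\ii t},\qquad h_t^*(q):=\lim_n\sqrt n\,\bE(U_n^*)^{\theta+\ii t}.$$
Lemma \ref{L:walk} gives the existence of these limits, property (v), and
\begin{equation}\label{E:mass}
\bE_zU_n^\theta\le Cz^\theta(1+\log z)(n+1)^{-1/2},\qquad\bE(U_n^*)^\theta\le C(n+1)^{-1/2}.
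\end{equation}
Both $h_0$ and $h_0^*$ are nondecreasing, and $h_0(z)\le zh_0(1)$ by the branching property and the subadditivity of $w\mapsto w^\theta$. So they are positive by (v). For $t\in\T$ we have $e^{\ii tS_n}=\omega_t^n$ a.s., so $\bE_zU_n^{\theta+\ii t}=(\rho\omega_t)^{-n}Q^ne_{\theta+\ii t}(z)$. Dominated convergence gives $Qh_t=\rho\omega_th_t$.

We cut time into three pieces and replace the middle one by a free random walk, an idea used in \cite{DW} for walks in cones. Let $J(v):=1-e^{-v}$ and $G(y):=e^{-\theta y}J(e^y)$. The function $G$ is positive and decays exponentially at $\pm\infty$. Its Fourier transform
$$\widehat G(t):=\int G(y)e^{-\ii ty}\,dy=\frac{\Gamma(1-\theta-\ii t)}{\theta+\ii t}$$
decays exponentially and never vanishes. Take independent copies $(Z,S)$ of the BPRE, $S'$ of the walk and $(q_\cdot,S'')$ of the dual chain, and put
\begin{align*}
A(k,j,l)&:=\bE_z\big(e^{-\theta(S_k+S'_j+S''_l)}J(Z_ke^{S'_j}q_l)\big)\\
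&\phantom{:}=\bE_z\big(U_k^\theta\,(U_l^*)^\theta\,G(\log Z_k+S'_j+\log q_l);\,Z_k>0\big).
\end{align*}
By (\ref{E:mto}) and (\ref{E:rev}), $\rho^{-n}Q^ng_q(z)=\bE_z(e^{-\theta(S_k+S''_{n-k})}g_{q_{n-k}}(Z_k))$ for every $k\le n$.

\medskip
\emph{Upper bound.} We have $g_q(z)\le2J(zq)$ and $q_{l+j}\le e^{S''_{l+j}-S''_l}q_l$. So $\rho^{-n}Q^ng_q(z)\le2A(k,j,l)$ whenever $k+j+l=n$. By (\ref{E:conc}), $\sup_y\bE G(y+S'_j)\le C(j+1)^{-1/2}$. Taking $k,j,l$ close to $n/3$ and using (\ref{E:mass}), we get
$$Q^ng_q(z)\le Cz^\theta(1+\log z)\gamma_n,$$
which proves (i). Since $v^\alpha\le C\sum_{i\ge0}2^{-i\alpha}g_v(2^i)$ for $v\in(0,1]$, this bound and (\ref{E:rev}) yield
\begin{equation}\label{E:three}
\bE\big(e^{-\theta S''_l}q_l^\alpha\big)\le C(l+1)^{-3/2}\qquad(\alpha>\theta).
\end{equation}

\emph{The middle piece.} Fix $z$, $q$ and $\epsilon\in(0,1/2)$, and let $k:=\lfloor(1-\epsilon)n/2\rfloor$. For integers $x\ge0$ and $v\in(0,1]$,
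$$0\le g_v(x)-J(xv)\le xv^2e^{-xv}\le x^\theta v^{1+\theta}.$$
So $\rho^{-n}Q^ng_q(z)=A(k,0,n-k)+O(n^{-2})$, by (\ref{E:mass}) and (\ref{E:three}).

Let $\Psi_j(v):=\bE_z(e^{-\theta(S_k+S'_j)}J(Z_ke^{S'_j}v))$. By concavity, $0\le v\Psi_j'(v)\le\Psi_j(v)\le Cv^\theta(k(j+1))^{-1/2}$. Hence $|\Psi_j(v)-\Psi_j(v')|\le C|v-v'|^\theta(k(j+1))^{-1/2}$. Since $\bE(\bb_1/\m_1)^\theta<\infty$, (\ref{E:bw}) and (\ref{E:three}) with $\alpha=2\theta$ give
\begin{align*}
0\le A(k,j+1,l)-A(k,j,l+1)&=\bE\Big(e^{-\theta S''_{l+1}}\big(\Psi_j(e^{S''_{l+1}-S''_l}q_l)-\Psi_j(q_{l+1})\big)\Big)\\
&\le C(k(j+1))^{-1/2}(l+1)^{-3/2}.
\end{align*}
We sum over $0\le j<n-2k$, with $l=n-k-j-1\ge k$, and obtain
\begin{equation}\label{E:middle}
\limsup_n\ n^{3/2}\,\big|\rho^{-n}Q^ng_q(z)-A(k,n-2k,k)\big|\le C\sqrt\epsilon,
\end{equation}
where $C$ does not depend on $\epsilon$.

\medskip
\emph{Fourier inversion.} With $j:=n-2k$,
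$$A(k,j,k)=\frac1{2\pi}\int\widehat G(t)\ \bE_z\big(U_k^{\theta+\ii t}e^{\ii tS_k}\big)\ \omega_t^{\,j}\ \bE\big((U_k^*)^{\theta+\ii t}e^{\ii tS''_k}\big)\,dt.$$
The product of the two expectations is $O(1/n)$, uniformly in $t$. If $X$ is the difference of two independent copies of $S_{\lfloor j/2\rfloor}$, then for every $t_0\in\R$, by (\ref{E:conc}),
$$\int|\omega_t|^je^{-(t-t_0)^2/2}\,dt\le\sqrt{2\pi}\,\bE e^{-X^2/2}\le Cj^{-1/2}.$$
So the region $|t|>K$ contributes at most $n^{-3/2}$ times a quantity which tends to $0$ as $K\to\infty$. As $\T=\{t:|\omega_t|=1\}$, a compact set disjoint from $\T$ contributes an exponentially small term.

Near $t_0\in\T$, put $t=t_0+w/\sqrt k$. Then $\omega_t=\omega_{t_0}\omega_{w/\sqrt k}$, and $|\omega_{w/\sqrt k}|\le e^{-\sigma^2w^2/4k}$ in a small enough neighborhood. Note that $j/k\to\delta:=2\epsilon/(1-\epsilon)$. By (\ref{E:walk}) and dominated convergence, this neighborhood contributes
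$$k^{-3/2}\,\omega_{t_0}^n\Big(\widehat G(t_0)h_{t_0}(z)h_{t_0}^*(q)\,\frac1{2\pi}\int|\Phi(w)|^2e^{-\delta\sigma^2w^2/2}\,dw+o(1)\Big).$$
By Plancherel's formula, $\frac1{2\pi}\int|\Phi|^2=\sqrt\pi/(4\sigma)$. Letting $K\to\infty$, and then $\epsilon\to0$ in (\ref{E:middle}), we get (ii) with $\Gamma_t:=\sigma^{-1}\sqrt{\pi/2}\;\widehat G(t)$.

It remains to prove the lower bound of (iii) in the lattice case. By Poisson's formula,
$$\sum_{t\in\T}\widehat G(t)e^{\ii ty}=d\sum_{i\in\Z}G(y+id)\ge C^{-1}\qquad(y\in\R).$$
Apply this at the point $y+\log U_k+\log U_k^*$, multiply by $kU_k^\theta(U_k^*)^\theta$, take expectations and let $k\to\infty$. \qed

\subsection{The other regimes}

Here $\T=\{0\}$ and $\Gamma_0=1$. The relation $Qh_0=\rho h_0$ will follow from (i) and (ii) by dominated convergence.

\medskip
\emph{The case $\theta=1$.} We take $h_0(z)=z$. Since $zq-z^2q^2\le g_q(z)\le zq$, it suffices by (\ref{E:rev}) to show that $n^\kappa\bE U_n^*$ has a positive limit $h_0^*(q)$ satisfying (iv), and that $n^\kappa\bE(U_n^*q_n)\to0$. As $U^*_n$ is nondecreasing in $q$, positivity need only be checked for small $q$.

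In the strongly subcritical regime $S$ has a negative drift, so $q_n\le e^{S_n}\to0$ and $\sum_je^{S_j}\bb_{j+1}/\m_{j+1}<\infty$ a.s. By (\ref{E:bw}), $U_n^*$ decreases to a limit $U^*_\infty\le q$, and $U_\infty^*/q\to1$ as $q\to0$. So $h_0^*(q)=\bE U^*_\infty\sim q$.

In the intermediate regime, Lemma \ref{L:walk} gives the limit, with $h_0^*(q)\sim\ell^*q\log(1/q)$. By (\ref{E:walk}), the measures $\sqrt n\,\bE(U_n^*;-S_n/\sqrt n\in\cdot)$ converge weakly to a finite measure carried by $(0,\infty)$. Since $q_n\le\min(1,e^{S_n})$, we get $\sqrt n\,\bE(U_n^*q_n)\to0$.

In the neutral regime $U_n^*=q_n$. Write $\f_n(1-v)=1-v+v^2w_n(v)$. By Taylor's formula, $w_n$ decreases from $\f_n''(1)/2$ to $\f_n(0)$ on $[0,1]$, and
$$\frac1{q_n}-\frac1{q_{n-1}}=\frac{w_n(q_{n-1})}{1-q_{n-1}w_n(q_{n-1})}\ge\f_n(0).$$
The variables $\f_n(0)\in[0,1]$ are i.i.d.\ with positive mean. So $nq_n$ is bounded a.s., and in $L^2$ by Hoeffding's inequality. Since $\f_n''(1)=o(n)$ a.s., the denominator tends to $1$. For each $\epsilon>0$ we eventually have $w_n(\epsilon)\le w_n(q_{n-1})\le w_n(0)$. The law of large numbers then gives $nq_n\to2/\bE\f_1''(1)=:h_0^*(q)$, a.s.\ and in $L^1$.

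\medskip
\emph{The case $\theta=0$.} We take $h_0^*=1$. Let $Y_n:=\bP_z(Z_n>0\mid\EE)$, so that $Q^ng_1(z)=\rho^n\bE Y_n$. The sequence $Y_n$ is nonincreasing. By (\ref{E:fw}) and the Cauchy--Schwarz inequality,
$$(1+\Xi_n)^{-1}\le Y_n\le\min(1,ze^{I_n}),\qquad\Xi_n:=\sum_{j<n}e^{-S_j}\bb_{j+1}/\m_{j+1}^2.$$
By $(\mathcal H)$, $\bE((\bb_1/\m_1^2)^\epsilon(1+|S_1|))<\infty$ for some $\epsilon\in(0,1/2)$. In the supercritical regime this gives $\Xi_\infty<\infty$ a.s., so $h_0(z):=\lim\bE Y_n>0$.

In the critical regime, Steps 1 and 3 of Lemma \ref{L:walk} apply to $Y$, with $x=\log z$ and exponents $1$. Step 1 gives (i). We replace Step 2 as follows. The sequence $v(k):=v_0(y,k)$ is nonincreasing. By (\ref{E:koz}) and $1+w\le CV(w)$, for each $\delta>0$,
$$\bE(Y_k-Y_n;\tau>n)\le\bP(n<\tau\le n+\delta n)+C(\delta n)^{-1/2}\big(v(k)-v(n)\big).$$
After multiplication by $\sqrt n$, the right side tends to $0$ when $n\to\infty$, then $k\to\infty$, then $\delta\to0$. So $h_0(z):=\lim\sqrt n\,\bE Y_n$ exists. The computation of Step 2 gives $\bE(\Xi_n^\epsilon\mid\tau_0>n)\le C$, whence $h_0(z)>0$.

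To pass from $g_1$ to $g_q$ in both regimes, we need $\bP_z(1\le Z_n\le j)=o(n^{-\kappa})$ for each $j$. If $\bE\f_1(0)>0$, this follows from
$$\bP_z(1\le Z_n\le j)\,\bE(\f_1(0)^j)\le\bE Y_n-\bE Y_{n+1}.$$
Otherwise the regime is supercritical and $Z_n$ increases to infinity a.s. This ends the proof of Proposition \ref{P:mean}. \qed

\section{Proof of Theorems \ref{T:number}, \ref{T:prop} and \ref{T:osc}}\label{S:as}

\subsection{From means to almost sure estimates}

Either $\theta=0$ or $\phi'(\theta)\le0$. As $\rho>1$, we have $\phi(p\theta)<\rho^p$ for $p>1$ close to $1$. Fix such a $p<2$, and then $\theta<\alpha<\beta\le2/p$ with $\phi(p\beta)<\rho^p$. By Lemma \ref{L:mom}, $\rho^{-k}(\E M_k(p\beta))^{1/p}$ decays exponentially.

For $t\in\T$, the sequence $W_{t,k}:=(\rho\omega_t)^{-k}\ZZ_k(h_t)$ is a martingale, which is bounded in $L^p$ by Lemma \ref{L:fluct}(i). Call $W_t$ its limit. We have $\E_1W_0=h_0(1)>0$. Since $h_0$ is nondecreasing, following the descendants of a single parasite shows that $\P(W_0>0\mid\F_k)\ge\P_1(W_0>0)$ on $\{N_k\ge1\}$. By (\ref{E:levy}), $W_0>0$ a.s.\ on $\Surv$. Define the function, continuous in $y$,
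$$W(y,q):=\sum_{t\in\T}\Gamma_tW_th_t^*(q)e^{\ii ty}.$$
Summing the inequalities of Proposition \ref{P:mean}(iii) over generation $k$ and letting $k\to\infty$, we get
\begin{equation}\label{E:twosided}
C^{-1}W_0h_0^*(q)\le W(y,q)\le CW_0h_0^*(q).
\end{equation}

\begin{Prop}\label{P:slln}
Almost surely, $\gamma_n^{-1}\ZZ_n(g_q)-W(na,q)\to0$ for all $q\in(0,1]$. The convergence also holds in $L^1$. (If $\T=\{0\}$, then $W(y,q)$ does not depend on $y$.)
\end{Prop}

\begin{proof}
By (\ref{E:rev}), $h:=Q^{n-j}g_q$ is nondecreasing and concave with $h(0)=0$, so $0\le h(x+1)-h(x)\le h(x)/x$. Proposition \ref{P:mean}(i) thus gives
$$\|Q^{n-j}g_q\|_\alpha\le C\gamma_{n-j}\le C(j+1)^{3/2}\rho^{-j}\gamma_n.$$
By Lemma \ref{L:fluct}(ii), for all $n\ge k$ and all $q$,
$$\frac{|\ZZ_n(g_q)-\ZZ_k(Q^{n-k}g_q)|}{\gamma_n}=\frac1{\gamma_n}\Big|\sum_{j=k+1}^nD_j(Q^{n-j}g_q)\Big|\le C\sum_{j>k}j^{3/2}\rho^{-j}\Delta_j(\alpha).$$
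The last series has a finite expectation, so its tail tends to $0$ a.s.\ and in $L^1$ as $k\to\infty$. For fixed $k$, Proposition \ref{P:mean} gives
$$\gamma_n^{-1}\ZZ_k(Q^{n-k}g_q)-\sum_{t\in\T}\Gamma_tW_{t,k}h_t^*(q)\omega_t^n\longrightarrow0,$$
with domination by $CM_k(\alpha)$. Finally $\sum_t|\Gamma_t||W_{t,k}-W_t|\to0$ a.s.\ and in $L^1$, since $|W_{t,k}|\le\sup_jW_{0,j}$, which is integrable.
\end{proof}

Theorem \ref{T:number} follows from (\ref{E:twosided}) and the case $q=1$, with $W(y):=W(y,1)$. Moreover, a.s.\ on $\Surv$,
\begin{equation}\label{E:gf}
1-\sum_{k\geq1}F_k(n)(1-q)^k=\frac{W(na,q)}{W(na,1)}+o(1)\qquad(0<q\le1).
\end{equation}
If $\T=\{0\}$, the ratio is $h_0^*(q)/h_0^*(1)$. By Proposition \ref{P:mean}(ii), this is also the limit of $\bE_z^0(g_q(Z_n)\mid Z_n>0)$. Theorem \ref{T:prop} now follows from Proposition \ref{P:mean}(iv), (\ref{E:twosided}) and the continuity theorem for generating functions.

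\subsection{The oscillations in Kimmel's model}

In the weakly subcritical regime we may assume that $m_1<1<m_2$. Then $a=\log m_1$ and $d=\log(m_2/m_1)$. Fix $t:=2\pi/d$ and $\zeta:=\theta+\ii t$. Since $-1<a/d<0$, we have $\omega_t\ne1$.

\begin{Lem}\label{L:atom}
For every $\lambda\in\mathbb C$, $W_t\ne\lambda W_0$ a.s.\ on $\Surv$.
\end{Lem}

\begin{proof}
We first claim that for $z$ large, there is no $\omega$ of modulus $1$ such that $\omega W_t-\lambda W_0$ is $\P_z$-a.s.\ constant. Otherwise, conditioning on $\F_1$, we find arbitrarily large $z$ and numbers $\omega(z)$ of modulus $1$ such that
$$\sum_{i=1,2}\big(\omega(z)h_t(Z(i))-\lambda h_0(Z(i))\big)\quad\text{is $\P_z$-a.s.\ constant}.$$
Along a subsequence, $\omega(z)z^{\ii t}$ converges to some $\omega'$. If $v$ is in the convex hull of the support of $\pi$, then $(Z(1),Z(2))$ takes a value $zv+O(1)$ with positive probability. Divide by $\ell z^\theta\log z$ and use Proposition \ref{P:mean}(v). We find that the continuous function
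$$\Theta(v):=\sum_{i=1,2}(\omega'v_i^\zeta-\lambda v_i^\theta)$$
is constant on the closed convex hull. This set contains $m=(m_1,m_2)$ and, as $m_1<1$, a point $v=(0,v_2)$. When $x\downarrow0$,
$$0=x^{-\theta}\big(\Theta((1-x)v+xm)-\Theta(v)\big)=\begin{cases}\omega'm_1^\zeta x^{\ii t}-\lambda m_1^\theta+o(1)&\text{if }v_2>0,\\ \omega'\rho\,\omega_tx^{\ii t}-\lambda\rho&\text{if }v_2=0.\end{cases}$$
This is impossible, because $x^{\ii t}$ has no limit. The claim follows. By compactness, for $z$ large,
$$\delta_z:=1-\sup_{|\omega|=1,\ w\in\mathbb C}\P_z(\omega W_t-\lambda W_0=w)>0.$$

Given $\F_k$, the variable $\rho^k(W_t-\lambda W_0)$ is a sum of independent terms, one for each cell $u$ of generation $k$, distributed as $\omega_t^{-k}W_t-\lambda W_0$ under $\P_{Z(u)}$. So $\P(W_t\ne\lambda W_0\mid\F_k)\ge\delta_z$ whenever generation $k$ contains the load $z$. By (\ref{E:levy}), it remains to see that $\A$ is a.s.\ unbounded on $\Surv$. It is nonempty by Theorem \ref{T:prop}(c). As $m_2>1$, there is $j\ge2$ with $p_2(j)>0$. The conditional Borel--Cantelli lemma then shows that $z\in\A$ implies $jz\in\A$ a.s.
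\end{proof}

\begin{proof}[Proof of Theorem \ref{T:osc}]
(a) Let $\Omega(y):=\sum_{t'\in\T}\Gamma_{t'}W_{t'}e^{\ii t'y}$. Take $q=e^{y'-jd}$ and let the integer $j$ tend to infinity. By Proposition \ref{P:mean}(v) and dominated convergence,
$$\frac{W(y,q)}{\ell^*q^\theta\log(1/q)}\longrightarrow\Omega(y+y').$$
Suppose that $\Pi(a)=\Pi(0)$. By (\ref{E:gf}), $W(a,\cdot)$ is proportional to $W(0,\cdot)$, so $\Omega(a+\cdot)$ is proportional to $\Omega$. Both have mean $\Gamma_0W_0>0$ over a period, so they are equal. Comparing the Fourier coefficients at $t$ gives $(\omega_t-1)W_t=0$. By Lemma \ref{L:atom} with $\lambda=0$, this has probability zero on $\Surv$. Finally, if $n_ja\to0$ modulo $d$ and $n_j\to\infty$, then $F(n_j)$ and $F(n_j+1)$ converge a.s.\ to these two distinct limits.

(b) Now $a/d$ is irrational. We first find a law with $h_t^*(1)\ne0$. Start from independent Poisson offspring with means $m_1,m_2$, and fix $z$ with $h_t(z)\ne0$. The functions $q\mapsto\omega_t^{-n}Q^ng_q(z)/\gamma_n$ are holomorphic and uniformly bounded on $\{|1-q|<1\}$. The $\omega_{t'}$, $t'\in\T$, are distinct, so the Ces\`aro means of these functions converge on $(0,1]$ to $\Gamma_th_t(z)h_t^*(q)$. By Vitali's theorem $h_t^*$ is analytic, and it is not identically zero by Proposition \ref{P:mean}(v). Choose $q\in[1-e^{-m_2},1]$ with $h_t^*(q)\ne0$. As in the Harris--Sevastyanov transformation, put
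$$\tilde f_i(x):=1-q^{-1}\big(1-f_i(1-q(1-x))\big).$$
These are generating functions with means $m_i$ and finite moments. Their dual chain started at $1$ is $q_n/q$, where $q_0=q$. So for independent offspring with these laws, $\tilde h_t^*(1)=q^{-\zeta}h_t^*(q)\ne0$.

For this law, suppose that $N_n/\gamma_n'$ converges in probability to $W'$, positive and finite on $\Surv$. For each $y$, take $n_j\to\infty$ with $n_ja\to y$ modulo $d$. Theorem \ref{T:number} shows that $W(y)/W'=\lim_j\gamma'_{n_j}/\gamma_{n_j}$ is deterministic on $\Surv$. By continuity, the function $W/W'$ is deterministic. So is the ratio of its Fourier coefficients at $t$ and $0$, which is a nonzero constant times $W_t/W_0$. This contradicts Lemma \ref{L:atom}.
\end{proof}

\section{Proof for large deviations}\label{S:LD}

We assume $(\mathcal M)$ in this section.

\subsection{The upper bounds}

\begin{Lem}\label{L:growth}
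For each $s\in\R$, almost surely, $\limsup_nM_n(s)^{1/n}$ is at most $\phi(s)\vee\rho$ if $s\ge0$, and at most $\phi(s)\vee R$ if $s<0$.
\end{Lem}

\begin{proof}
For $s\ge0$, use Lemma \ref{L:mom}(i) and the Borel--Cantelli lemma. Let $s<0$ and $\epsilon>0$. By Lemma \ref{L:mom}(ii), $Qe_s\le Ce_s$, and there is $K$ such that $Qe_s\le(\phi(s)+\epsilon)e_s$ on $(K,\infty)$. View $Q$ as a matrix, and for $B\subset\{1,\dots,K\}$ let $Q_B$ be its restriction to $B\cup(K,\infty)$. We claim that
\begin{equation}\label{E:QB}
Q_B^ne_s\le C_rr^ne_s\qquad\text{for every }r>\max\big(\phi(s)+\epsilon,\ \max\nolimits_{j\in B}r(j)\big).
\end{equation}
This is clear for $B=\emptyset$, and we argue by induction on $\#B$. Let $j\in B$ and $B':=B\setminus\{j\}$, and take an admissible $r'<r$. The paths from $x$ which avoid $j$ contribute $Q_{B'}^ne_s(x)$. Cut each other path at its first visit $k$ and its last visit $l$ to $j$. Since $Q(y,j)\le Ce_s(y)$, the induction hypothesis bounds the weight of the first part by $Cr'^ke_s(x)$. The second part has weight at most $Q^{l-k}(j,j)\le r(j)^{l-k}$. The third, including the final factor $e_s$, has weight at most $Cr'^{n-l}$. Summing over $k$ and $l$ proves (\ref{E:QB}).

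On $\{\A\cap[1,K]=B\}$ there is a generation $n_0$ from which all positive loads lie in $B\cup(K,\infty)$. Then $M_n(s)$ equals the sum restricted to the cell lines which stay in this set from generation $n_0$ on. For fixed $n_0$, the restricted sum has conditional expectation at most $C_rr^{n-n_0}M_{n_0}(s)$. The Borel--Cantelli lemma, applied for countably many $\epsilon,B,r,n_0$, ends the proof.
\end{proof}

We have $N_n^{\ge c}\le e^{-scn}M_n(s)$ for $s\ge0$, and $N_n^{\le c}\le e^{-scn}M_n(s)$ for $s<0$. If $c>\max(0,\bar L)$, the function $s\mapsto\log(\phi(s)\vee\rho)-sc$ decreases on $(-\infty,0]$. If $0<c<\bar L$, the function $s\mapsto\log(\phi(s)\vee R)-sc$ increases on $[0,\infty)$, because $R\le\phi(0)$. Lemma \ref{L:growth} for rational $s$ therefore gives, a.s.\ for all $c$ in the respective ranges,
$$\limsup_n\tfrac1n\log N_n^{\ge c}\le\Sigma_\rho(c),\qquad\limsup_n\tfrac1n\log N_n^{\le c}\le\Sigma_R(c).$$
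As the counts are integers, they vanish eventually when these rates are negative.

\subsection{The lower bounds}

We use blocks of generations, as in \cite{Bi77}. The number of descendants of a cell after $l$ generations has a finite second moment, so Chebyshev's inequality gives the following.
\begin{itemize}
\item[$(*)$] Take $N$ cells of generation $k$, chosen in an $\F_k$-measurable way. In the subtree of each, select some cells of generation $k+l$ by a rule depending only on this subtree, with conditional mean number at least $\mu>0$. Then at least $\mu N/2$ cells are selected, except with conditional probability at most $C_{l,\mu}/N$.
\end{itemize}
Let $E(r,\lambda)$ be the event that $N_k^{\le\lambda}\ge r^k$ for all large $k$.

\begin{Lem}\label{L:supply}
Let $r>1$. The event $E(r,\lambda)$ occurs a.s.\ on $\Surv$ if $r<\rho$ and $\lambda>\log\phi(1)$. It occurs a.s.\ on $\{R>r\}$ for every $\lambda>0$.
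\end{Lem}

\begin{proof}
The first assertion follows from Theorem \ref{T:number} and $\E_zM_k(1)=z\phi(1)^k$. On $\{R>r\}$ there are $j\in\A$ and $l$ with $Q^l(j,j)>r^l$. Starting from a cell with load $j$ and keeping, every $l$ generations, the descendants with load $j$, we obtain a Galton--Watson process with mean $Q^l(j,j)>1$ and finite variance. By (\ref{E:levy}), a.s.\ on $\{j\in\A\}$ one of these processes has a positive martingale limit. For the intermediate generations, apply $(*)$ and the Borel--Cantelli lemma to the descendants with load in $[1,K]$, for a large fixed $K$.
\end{proof}

\begin{Lem}\label{L:block}
Let $s\in\R$, $t\in(0,1)$, $r>1$, $\lambda>0$ and $0<\epsilon<c(s)$. Suppose that $\Lambda:=t\log r+(1-t)\Sigma_0(c(s))>0$. Then a.s.\ on $E(r,\lambda)$, at least $e^{n\Lambda-o(n)}$ cells of generation $n$ satisfy
\begin{equation}\label{E:window}
(1-t)(c(s)-\epsilon)\le\tfrac1n\log Z(u)\le t\lambda+(1-t)(c(s)+\epsilon).
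\end{equation}
\end{Lem}

\begin{proof}
Fix $\delta\in(0,\Lambda)$. A descendant $u$, $l$ generations below a cell of load $z$, is called good if $|l^{-1}\log(Z(u)/z)-c(s)|<\epsilon/2$. Under $\bP^s_z$ we have $e^{-S_l}Z_l/z\to1$ in probability as $z\to\infty$, and $S_l/l\to c(s)$ as $l\to\infty$. By (\ref{E:mto}), we can choose $l$, and then $z_0$, such that for $z\ge z_0$ the mean number of good descendants is at least $2e^{l(\Sigma_0(c(s))-\delta)}$. Good descendants again have load at least $z_0$.

As $c(s)>0$, a parasite can leave two or more offspring in the same daughter. So if $2^{l_0}\ge z_0$ and $l'\geq l_0$,
\begin{equation}\label{E:reach}
\inf_{z\ge1}\P_z\big(\exists u:\ |u|=l',\ z_0\le Z(u)\le Kz\big)>0
\end{equation}
for $K$ large. Indeed, the lower constraint can be met by the descendants of one parasite, and $\P_z(M_{l'}(1)>Kz)\le\phi(1)^{l'}/K$.

Start from the cells counted by $N_k^{\le\lambda}$, where $k=\lfloor tn\rfloor$, on the event that there are at least $r^k$ of them. Make one step of type (\ref{E:reach}), with $l'\in[l_0,l_0+l)$ such that $l$ divides $n-k-l'$. Then select good descendants every $l$ generations until generation $n$. As long as the conclusion of $(*)$ holds, at least $C^{-1}r^{tn}e^{il(\Sigma_0(c(s))-\delta)}$ cells are selected after $i$ blocks. The exponent is affine in $i$, so this number is at least $C^{-1}e^{n\delta'}$ throughout, with $\delta':=\min(t\log r,\Lambda-\delta)>0$. Hence the probability that $(*)$ fails at some step is at most $Cne^{-n\delta'}$, which is summable. For $n$ large, the selected cells of generation $n$ satisfy (\ref{E:window}), and $\delta$ is arbitrary.
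\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T:LD}]
We work on the almost sure event where the conclusions of Lemmas \ref{L:growth}, \ref{L:supply} and \ref{L:block} hold for all rational parameters. In case (a), let $r_*:=\rho$ and take $c'$ slightly larger than $c$. In case (b), let $r_*:=R$ and take $c'$ slightly smaller than $c$. The concave function $\Sigma_{r_*}$ is finite near $c$. So it is continuous there, and the infimum defining $\Sigma_{r_*}(c')$ is reached at some $s_*$. Then $c'>0$ is a subgradient of $\log(\phi\vee r_*)$ at $s_*$. This forces $\phi(s_*)\ge r_*$ and $c'=(1-t_*)c(s_*)$ for some $t_*\in[0,1)$, with $t_*=0$ unless $\phi(s_*)=r_*$. Therefore
$$\Sigma_{r_*}(c')=t_*\log\phi(s_*)+(1-t_*)\Sigma_0(c(s_*)).$$
We apply Lemmas \ref{L:supply} and \ref{L:block} with $s$ close to $s_*$, $t$ close to $t_*$ and $\epsilon$ small.

In case (a), and in case (b) when $t_*=0$, we fix $\lambda>\log\phi(1)$ and take $r<\rho$ close to $\rho$.

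In case (b) with $t_*>0$, we have $R=\phi(s_*)>0$ and $s_*\le0$. So $\A\ne\emptyset$, and no $M_n(s)$ tends to $0$. By Lemma \ref{L:growth}, $\phi(s)\vee R\ge1$ for all rational $s<0$, whence $R\ge1$. Thus $R>1$ by assumption, and we take $\lambda$ small and $r<R$ close to $R$.

In each case the cells satisfying (\ref{E:window}) are among those we count, and $\Lambda$ is arbitrarily close to $\Sigma_{r_*}(c')$. It remains to let $c'\to c$.
\end{proof}

\subsection{Proof of Theorem \ref{T:sharp}}

Since $c(s)>0$ and $sc(s)<\log\phi(s)$, we have
\begin{equation}\label{E:gap}
\phi(s-\epsilon)<\phi(s),\qquad\phi(ps)^{1/p}<\phi(s)
\end{equation}
for all small enough $\epsilon\in(0,1/2]$ and $p-1\in(0,1]$.

\medskip
\emph{Comparison with a random walk.} For a bounded Lipschitz function $H$ on $\R$, put
$$\|H\|:=\sup|H|+\mathrm{Lip}(H),\qquad PH(y):=\bE^sH(y+S_1),\qquad\langle H\rangle_k:=\phi(s)^{-k}\ZZ_k(g),$$
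where $g(x):=x^sH(\log x)$ for $x>0$ and $g(0):=0$. Then $\|g\|_s\le C\|H\|$, and $|g(x)-g(x')|\le C\|H\||e_s(x)-x'^s|$ for $x\in\N$ and $x'>0$. Moreover $\E\sum_ig(zm_i)=\phi(s)z^sPH(\log z)$. Lemmas \ref{L:mom}(ii) and \ref{L:fluct}(ii) thus give, for all $H$,
\begin{equation}\label{E:duhamel}
|\langle H\rangle_k-\langle PH\rangle_{k-1}|\le\|H\|\,\varepsilon_k,\qquad\varepsilon_k:=C\phi(s)^{-k}\big(\Delta_k(s)+M_{k-1}(s-\epsilon)\big).
\end{equation}
By the conditional Markov inequality and the Borel--Cantelli lemma, a.s.\ for all rational $p\in(1,2]$ and $\beta>s$ with $\beta s>0$, we have $\Delta_k(s)\le k^2M_{k-1}(p\beta)^{1/p}$ for $k$ large. On $\{\phi(s)>r\}$, (\ref{E:gap}) allows us to choose $p$ and $\beta$ such that $r<\phi(p\beta)<\phi(s)^p$. Take $\epsilon<|s|$. Lemma \ref{L:growth} then shows that $\varepsilon_k$ decays exponentially, a.s.\ on this event. With $H=1$, (\ref{E:duhamel}) proves that $M_\infty(s)$ exists and is finite there.

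\medskip
\emph{Positivity of the limit.} By (\ref{E:gap}) and Lemma \ref{L:mom}(ii), there are $r_1<\phi(s)$ and $K$ such that $Qe_{s-\epsilon}\le r_1e_{s-\epsilon}$ and $Qe_{ps}\le r_1^pe_{ps}$ on $(K,\infty)$. Start from $z>K$, and remove every cell with load at most $K$ together with its descendants. The sums $M'_k$ over the remaining cells satisfy $\E_zM'_k(s-\epsilon)\le r_1^kz^{s-\epsilon}$ and $\E_zM'_k(ps)\le r_1^{pk}z^{ps}$.

Consider the Doob decomposition of $z^{-s}\phi(s)^{-k}M'_k(s)$. As in Lemma \ref{L:fluct}(i), its $k$th martingale increment has $L^p$ norm at most $C(r_1/\phi(s))^k$. By Lemma \ref{L:mom}(ii), its $k$th predictable increment has $L^1$ norm at most $Cz^{-\epsilon}(r_1/\phi(s))^k$. So it converges a.s.\ to $X+X'$, where $\E X=1$, $\E|X|^p\le C$ and $\E|X'|\le Cz^{-\epsilon}$. By H\"older's inequality, $\P_z(X\ge1/2)$ is bounded below uniformly in $z$. Hence $\P_z(\liminf_k\phi(s)^{-k}M_k(s)>0)$ is bounded below for large $z$, and then for all $z\ge1$ by (\ref{E:reach}). By (\ref{E:levy}), this lower limit is a.s.\ positive on $\Surv$.

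\medskip
\emph{Conclusion.} Let $H\ge0$ be Lipschitz, with $H$ and $H'$ exponentially small at $\pm\infty$, and let $H_n:=H(\cdot-cn)$. By (\ref{E:conc}), $\|P^{n-j}H_n\|\le C(n-j+1)^{-1/2}\le C\sqrt{j/n}$ for $1\le j\le n$. So (\ref{E:duhamel}) gives
$$\sup_{n\geq k}\sqrt n\,\big|\langle H_n\rangle_n-\langle P^{n-k}H_n\rangle_k\big|\le C\sum_{j>k}\sqrt j\,\varepsilon_j\ \stackrel{k\to\infty}{\longrightarrow}\ 0.$$
For fixed $k$ and $y$, the local limit theorem \cite{Sto}, together with (\ref{E:conc}) for the tails of $H$, gives
$$\sigma_s\sqrt{2\pi n}\;P^{n-k}H_n(y)=o(1)+\begin{cases}\int H&\text{in the non-lattice case,}\\ d\sum_{i\in\Z}H(y+(n-k)a-cn+id)&\text{in the lattice case.}\end{cases}$$
We sum over the finitely many cells of generation $k$, and let $n\to\infty$ and then $k\to\infty$. In the non-lattice case, $\sigma_s\sqrt{2\pi n}\,\langle H_n\rangle_n\to M_\infty(s)\int H$. In the lattice case, if $H$ is positive on a closed interval of length $d$, the lower and upper limits of this sequence lie between two positive multiples of $M_\infty(s)$.

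Finally, $e^{-n\Sigma_0(c)}N_n^c=\langle H_n^0\rangle_n$ for $H^0(y):=e^{-sy}\ind_{sy\ge0}$, whose integral is $1/|s|$. Bounding $H^0$ from above and below by functions $H$ as above, with integrals close to $1/|s|$, completes the proof. \qed

\end{document}
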